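# A short proof of the Li–Liu bound for rainbow P₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved that $f(H,P_5)\le R_{\chi(H)+1}(H)$. We give a short, self-contained proof: take a counterexample with the fewest colours and merge two of them. The Thomason–Wagner classification is not needed. The same argument gives short proofs of the other six theorems of Li and Liu. We also show that the conjecture $f(H,P_5)=R_3(H)$, which motivated these results, is false.

## 1. Introduction

Let $P_5$ be the path on five vertices, and let $H$ be a graph with at least one edge. Call an edge-colouring of $K_n$, with any number of colours, *good* if it has no monochromatic $H$ and no rainbow $P_5$. The constrained Ramsey number $f(H)=f(H,P_5)$ is the least $n$ for which $K_n$ has no good colouring. If $R_k(H)$ is the $k$-colour Ramsey number, then clearly $f(H)\ge R_3(H)$.

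**Previous results.** Gyárfás, Lehel and Schelp [1] proved $f(H)=R_3(H)$ for paths, cycles and connected non-bipartite graphs. Li, Besse, Magnant, Wang and Watts [3] proved it for all connected graphs and all bipartite graphs, and conjectured it for all graphs. Li and Liu [4] settled further cases and proved the following general bound.

**Theorem 1** ([4, Theorem 1.4]). *For every graph $H$ with at least one edge, $f(H)\le R_{\chi(H)+1}(H)$.*

Their proof, the only one I know of, has three stages:

1. the six-case classification, by Thomason and Wagner [7], of colourings with no rainbow $P_5$;
2. the elimination of the exceptional cases, taken from [3];
3. a lexicographically optimal grouping of the colours, analysed by an exchange argument.

**What is new.** We replace stage 3 by a few lines (Lemma 5), with no grouping or exchange. We replace stages 1 and 2 by one short direct argument (Section 3). Sections 2 and 3 form a complete proof of Theorem 1 and use no outside result.

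Lemma 5 also yields the other six theorems of [4]. Write $|G|$ for the order of $G$, and $\sigma(G)$ for the least size of a class in a proper $\chi(G)$-colouring of $G$. A graph is *critical* if it is 3-chromatic and becomes bipartite when some edge, called a *critical edge*, is deleted.

**Theorem 2.** *Let $H$ have at least one edge.*

*(a) If $p\ge2$ and $H$ is a disjoint union of $t$ connected spanning subgraphs of $K_{s_1,\dots,s_p}$, then $f(H)\le R_{\max\{t,p,3\}}(H)$.*

*Moreover, $f(H)=R_3(H)$ in each of the following cases.*

*(b) $\chi(H)=3$ and every component of $H$ has at least $\sigma(H)$ vertices.*

*(c) Every component of $H$ is critical or bipartite.*

*(d) $H$ is the disjoint union of a connected graph $G$ and connected subgraphs $G_1,\dots,G_t$ of $G$, where $t\le1$ or*
$$t\,\chi(G)|G|\le(\chi(G)-2)(R_2(G)-1)+\sigma(G)-1.$$

In the numbering of [4], part (a) is Theorem 1.5, part (c) is Theorem 1.10, and part (d) contains Theorems 1.7 and 1.8.

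Part (b) is new. It removes from Theorem 1.13 the assumption that exactly one component is 3-chromatic. It also contains Theorem 1.12. There the components have proper colourings with class sizes $a_i\ge b_i\ge c_i$ and $b_i+c_i\ge\sum_{j\ne i}c_j$, so $a_i+b_i+c_i\ge\sum_jc_j\ge\sigma(H)$. The balance hypothesis of that theorem is therefore unnecessary.

Finally, the number of colours in Theorem 1 must grow with $\chi(H)$. To my knowledge this has not been observed before.

**Theorem 3.** *If $r\ge4$ and $t$ is sufficiently large, then $f(tK_r)>R_{r-1}(tK_r)$. In particular, the conjecture of [3] is false.*

**Conventions.** If $H_0$ is $H$ with its isolated vertices deleted, then
$$f(H)=\max\{f(H_0),|H|\},\qquad R_k(H)=\max\{R_k(H_0),|H|\}.$$
The hypotheses of Theorems 1 and 2 pass from $H$ to $H_0$. So we assume that $H$ has no isolated vertices, and put $h=|H|$. A vertex *sees* the colours of the edges containing it.

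## 2. Proof of Theorem 1

The following lemma was deduced in [3] from the classification in [7]. We prove it directly in Section 3.

**Lemma 4.** *In a good colouring of $K_n$ with $n\ge R_3(H)$, the colours used can be named red, $1,\dots,m$, where $m\ge3$, and the vertices can be partitioned into parts $V_1,\dots,V_m$, so that every edge of colour $i$ lies inside $V_i$.*

Thus all edges between different parts are red. We always number the parts so that $|V_1|\ge\dots\ge|V_m|$.

Merging colours is already used in [3, 4]. The point here is to apply it to a colouring with as few colours as possible.

**Lemma 5.** *Let $n\ge R_3(H)$, and take a good colouring of $K_n$ with the fewest colours. Then:*

*(i) $|V_i|+|V_j|\ge h$ whenever $i\ne j$;*

*(ii) every part contains a copy of some component of $H$;*

*(iii) $m\le\chi(H)$.*

*Proof.* Merge colours $i$ and $j$. This creates no rainbow $P_5$, so by minimality it creates a monochromatic $H$. This copy lies in $V_i\cup V_j$. It uses both of the old colours, so it has a component in each of the two parts. This proves (i) and (ii).

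Let $r=\chi(H)$ and suppose that $m>r$. By (i), $|V_r\cup V_{r+1}|\ge h$, so each of $V_1,\dots,V_{r-1}$ has at least $h/2$ vertices. In a proper $r$-colouring of $H$, every class other than a largest one has at most $h/2$ vertices. Put the largest class in $V_r\cup V_{r+1}$ and the others in $V_1,\dots,V_{r-1}$, one in each. This gives a red $H$, a contradiction. ∎

*Proof of Theorem 1.* Let $n=R_{\chi(H)+1}(H)\ge R_3(H)$. If $K_n$ had a good colouring, then by (iii) it would have one with at most $\chi(H)+1$ colours. This contradicts the choice of $n$. ∎

## 3. Proof of Lemma 4

Write $K_q^-$ for $K_q$ with one edge deleted.

**Lemma 6.** *Let $n\ge6$, and colour $K_n$ with at least four colours and no rainbow $P_5$. If some vertex sees at least three colours, then there is a monochromatic $K_{n-2}^-$.*

*Proof.* Let $c$ be the colouring. We use one rule: if three edges of a $P_5$ have distinct colours, then the fourth has one of those colours. Below, $i,j,k$ are distinct indices, and a path containing a free index is used for every value of that index.

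A *claw* consists of three edges $va_1,va_2,va_3$ of distinct colours. Given a claw, name the colours so that $c(va_i)=i$, call all other colours *new*, and let $W$ be the set of the remaining $n-4\ge2$ vertices.

**Case 1: for some claw, an edge $xy$ inside $W$ has a new colour $0$.**

The paths $yxa_iva_j$ give $c(xa_i)\in\{0,i\}$. Suppose that $c(xa_i)=i$ for some $i$. The paths $a_ixa_jva_k$ then show that this holds for all $i$. Next, $yxa_ia_jv$ and $a_kxa_ia_jv$ give $c(a_ia_j)\in\{i,j\}$. Direct $a_ia_j$ towards $a_j$ if its colour is $j$. Every oriented triangle contains a directed two-edge path, so we may assume $c(a_1a_2)=2$ and $c(a_2a_3)=3$. Then $yxa_1a_2a_3$ is rainbow, a contradiction.

Hence $c(xa_i)=0$ for all $i$. For $z\in W\setminus\{x\}$, the paths $zxa_iva_j$ give $c(zx)=0$, so $z$ can play the role of $x$. Thus all edges inside $W\cup\{a_1,a_2\}$, except possibly $a_1a_2$, have colour $0$.

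**Case 2: there is no such claw.**

First, no vertex sees four colours. Otherwise let $c(va_i)=i$ for $1\le i\le4$, and let $x$ be a sixth vertex. Since Case 1 fails, $c(xa_i)\in\{1,2,3,4\}\setminus\{i\}$. If $c(xa_i)=j$, the paths $a_jxa_iva_k$ give $c(xa_j)=i$. So we may assume that $xa_1,xa_2,xa_3,xa_4$ have colours $2,1,4,3$. Now $xa_4va_1a_3$ and $va_4xa_1a_3$ give $c(a_1a_3)\in\{3,4\}$. By symmetry also $c(a_1a_3)\in\{1,2\}$, a contradiction.

Fix a claw. No edge of a new colour contains $v$ or lies inside $W$. Suppose that, say, $a_1x$ has a new colour, where $x\in W$, and take $y\in W\setminus\{x\}$. The paths $yxa_1va_j$ give $c(xy)=1$, and then the paths $a_1xyva_j$ give $c(vy)=1$. The claw $vy,va_2,va_3$ and the edge $a_1x$ put us in Case 1, a contradiction.

So all edges of new colours lie inside $\{a_1,a_2,a_3\}$, and we may assume that $a_2a_3$ is one. If a path $vpq$ avoids $a_2,a_3$ and has an edge of colour $1$, then $a_2a_3vpq$ and $a_3a_2vpq$ force its other edge to have colour $1$. Apply this in turn to $va_1x$, $vxa_1$ and $vxy$, for all distinct $x,y\in W$. It follows that all edges inside $W\cup\{v,a_1\}$ have colour $1$. ∎

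*Proof of Lemma 4.* Since $n\ge R_3(H)$, at least four colours are used. Also, whenever three graphs cover the edges of $K_n$, one of them contains $H$.

*Step 1: $n\ge6$.* Suppose that $n\le5$. The graph $K_5$ is the union of two 5-cycles, and also the union of two stars and a triangle. Hence $H$ is $K_2$ or $P_3$. As our colouring is good, $H=P_3$ and the colouring is proper. Since $K_4$ has a proper 3-edge-colouring, $n=5$.

Each colour now appears at most twice, so at most 5 of the 15 pairs of disjoint edges are monochromatic. A 5-cycle contains 5 pairs of disjoint edges, so on average it contains at most $5/3$ monochromatic pairs. Some 5-cycle contains at most one, and deleting a suitable edge leaves a rainbow $P_5$, a contradiction.

*Step 2: every vertex sees at most two colours.* Take disjoint edges $e_1,e_2,e_3$, with indices modulo 3. Form $F_i\cong K_{n-2}^-$ from $K_n$ by deleting both ends of $e_i$ and the edge $e_{i+1}$. The edge $e_i$ lies in $F_{i+1}$. Every other edge is disjoint from some $e_i$ and lies in $F_i$. So the $F_i$ cover $K_n$, and $H\subseteq K_{n-2}^-$. There is therefore no monochromatic $K_{n-2}^-$, and Lemma 6 gives the claim.

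*Step 3: the partition.* We finish with a standard observation on local colourings (see [2]). The sets of colours seen by the vertices have size at most two and pairwise intersect. Such sets either have a common element or are the three pairs in a 3-element set. At least four colours are used, so some colour, red, is seen by every vertex. Let $V_i$ be the set of vertices that see colour $i$, and add to $V_1$ any vertices that see only red. ∎

This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

In each part, let $n$ be the claimed upper bound on $f(H)$, and suppose that $K_n$ has a good colouring. Take one with the fewest colours, so that Lemma 5 applies. The lower-bound colourings below are standard and also appear in [3, 4].

### Part (a)

By the choice of $n$ we have $m\ge\max\{t,p\}$, while $m\le p$ by (iii). So $m=p\ge t$. By (ii), each part has at least $s_1+\dots+s_p$ vertices. Put the $j$th class of the $i$th component in $V_{i+j}$, with indices modulo $p$. Each part receives at most one class for each $j$, so the classes fit and give a red $H$. ∎

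### Part (b)

We show that for every 3-chromatic $H$, our colouring satisfies
$$m=3\quad\text{and}\quad |V_3|<\sigma(H).\tag{1}$$
Under the hypothesis of (b), this contradicts (ii).

By (iii), $m=3$. Let $J$ be the union of the non-bipartite components of $H$. Take three blocks of $|J|-1$ vertices, and use colour $i$ inside the $i$th block and between the other two. This colouring has no monochromatic $J$. Hence $n>3(|J|-1)$, and so $|V_1|\ge|J|$.

Properly colour $H$ with classes $A,B,C$, where $|C|=\sigma(H)$ and $|B|\le|A|$. By minimality, $C\subseteq V(J)$. By (i), $|B|\le h/2\le|V_2|$.

Suppose that $|C|\le|V_3|$. Put $A\cap V(J)$ in $V_1$, put $B$ in $V_2$, and put $C$ in $V_3$. The remaining vertices of $A$ have all their neighbours in $B$, so they can go to any unused vertices of $V_1\cup V_3$. There is room by (i). This gives a red $H$, a contradiction, and (1) follows. ∎

### Part (c)

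By (iii), $H$ is not bipartite. Let $H_1,\dots,H_s$ be its critical components, and fix a critical edge in each. Taking one end of each of these edges as a colour class shows that $\sigma(H)\le s$. So (1) gives $m=3$ and $|V_3|<s$.

Take a blue $K_{h-1}$, a disjoint green $K_{h-1}$ and $s-1$ further vertices, and colour all other edges red. Every red odd cycle uses one of the further vertices, so there is no monochromatic $H$. Thus
$$n\ge2(h-1)+s.\tag{2}$$

Return to our good colouring. For $i=1,2$, let $M_i$ be a maximum red matching inside $V_i$. We claim that
$$|M_i|\ge s\quad\text{or}\quad|V_i|\le h-1+|M_i|.\tag{3}$$

Suppose not. Put $\nu=|M_i|<s$, and let $X$ be the set of unmatched vertices of $V_i$. Then $X$ spans only colour $i$, and $|X|+\nu\ge h$. As observed in [3], each edge of $M_i$ has an end with at most one red neighbour in $X$, since otherwise $M_i$ could be enlarged. Choose such ends $u_1,\dots,u_\nu$, and assign $u_j$ to $H_j$. If $x\in X$ is a red neighbour of some $u_j$, assign it to $H_{j+1}$ for the largest such $j$.

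Each component has received at most two vertices. Use the rest of $X$ to bring every component of $H$ up to its order. Each resulting set is a clique of colour $i$, so there is a monochromatic $H$. This proves (3).

By (2) and (3), $|M_1|+|M_2|+|V_3|\ge s$. So we can give each critical component its own vertex of $V_3$ or its own edge of $M_1\cup M_2$, using every vertex of $V_3$. Map one end of its critical edge to that vertex, or map its critical edge to that edge.

Without its critical edge, each critical component is bipartite, with both ends of that edge on the same side. We can therefore place all remaining vertices of $H$ in $V_1$ and $V_2$, following the bipartition of each component, so that every edge is red. Only $h-|V_3|$ vertices go to $V_1\cup V_2$ in total, and each of these two parts is at least that large by (i). We obtain a red $H$. ∎

### Part (d)

Put $r=\chi(G)$, $g=|G|$, $R=R_2(G)$ and $d=h-g\le tg$. By (iii), $r\ge3$.

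*All copies of $G$ in any one colour can be destroyed by deleting at most $d$ vertices.* Indeed, delete copies of $G_1,G_2,\dots,G_t$ in that colour, in turn, for as long as possible. If we get stuck at $G_j$, no $G$ remains because $G_j\subseteq G$. If we finish, no $G$ remains because there is no monochromatic $H$.

Do this for red. Afterwards at most $r-1$ parts have $g$ or more vertices left, since $r$ such parts would contain a red $G$. Do the same for the colours of these parts. What remains has no red $G$. It also has no $G$ formed by non-red edges, because such a copy would lie in one part. Hence $n-rd\le R-1$.

For a lower bound on $n$, take $r-1$ blocks of $R-1$ vertices and one block of $\sigma(G)-1$ vertices. Colour each block blue and green with no monochromatic $G$, and join the blocks in red. There is no monochromatic $G$, so $n\ge(r-1)(R-1)+\sigma(G)$. Therefore
$$rd\ge(r-2)(R-1)+\sigma(G).\tag{4}$$
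Since $d\le tg$, this contradicts the displayed inequality in (d).

It remains to treat $t\le1$, when $d\le g$. Joining $r-1$ blue copies of $K_{g-1}$ in red shows that $R-1\ge(r-1)(g-1)$. So (4) gives
$$rg\ge rd>(r-2)(r-1)(g-1).$$
If $r\ge4$, then $g\ge4$ and the right side is at least $2\cdot\frac{3r}4\cdot\frac{3g}4>rg$, which is impossible. So $r=3$ and $3d\ge2g-1$. It follows that $t=1$ and $2d\ge g$. Then $\sigma(H)\le(g+d)/3\le d\le g$, and part (b) applies. ∎

## 5. Proof of Theorem 3

Take $r-1$ disjoint cliques of order $rt-1$, and give each its own colour. Add $t-1$ further vertices, and colour all remaining edges with a new colour, red.

A rainbow $P_5$ would have at most one red edge, and hence two consecutive non-red edges. These would have the same colour, so there is no rainbow $P_5$. The cliques are too small to contain $tK_r$, and every red $K_r$ uses one of the $t-1$ further vertices. The colouring is therefore good, and
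$$f(tK_r)\ge(r-1)(rt-1)+t=(r^2-r+1)t-r+1.$$

On the other hand,
$$R_{r-1}(tK_r)\le R_{r-1}(K_r)+(r^2-r)(t-1).$$
Indeed, in an $(r-1)$-colouring of a complete graph of this order, we can greedily remove $(r-1)(t-1)+1$ disjoint monochromatic copies of $K_r$, and $t$ of them have the same colour. For large $t$, the first bound exceeds the second. ∎

**Remark.** Let $\mathscr C(H)$ be the family of connected graphs containing $H$. The colouring above is the extremal colouring for $R_2(\mathscr C(tK_r))$ (see [6]), with each clique given its own colour. The greedy upper bound is classical (see [5]). Li and Liu [4, Section 6] noted that $R_3(tK_r)<R_2(\mathscr C(tK_r))$ for $r\ge4$ and large $t$, and presented this as an obstacle to proving the conjecture. The recolouring turns it into a counterexample.
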